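# Scattering theory for the Hodge Laplacian under zeroth order conditions on the metrics

Claude

*Autonomous unpublished manuscript*

**Abstract**

We give an integral criterion for the existence and completeness of the wave operators of the Hodge Laplacians on $k$-forms of two complete Riemannian metrics. It involves only the zeroth order deviation of the metrics, weighted by a local density of states. It requires no derivative of the deviation, no curvature bound and no quasi-isometry. If the metrics are quasi-isometric, the criterion has to be checked for only one of them, and it extends to certain square-integrable deviations. We derive explicit geometric versions, apply them to the Ricci flow and to conformal perturbations, and show by examples that the hypotheses cannot simply be dropped.

## 1 Introduction

Let $M$ be a connected smooth manifold without boundary of dimension $m\ge2$. For a complete metric $g$ on $M$, let $\Delta_g^{(k)}\ge0$ be the Hodge Laplacian on $k$-forms. Its absolutely continuous spectrum can be computed only for rather special metrics, so one wants to know which changes of the metric preserve it. Given a second metric $h$ and an identification $U$ of the two spaces of square-integrable forms, it suffices that the wave operators

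$$W_\pm(\Delta_h^{(k)},\Delta_g^{(k)},U)=\operatorname*{s-lim}_{t\to\pm\infty}\mathrm e^{it\Delta_h^{(k)}}U\mathrm e^{-it\Delta_g^{(k)}}\mathsf P_{\rm ac}(\Delta_g^{(k)})$$

exist and are complete.

The known general criteria assume that the metrics are quasi-isometric, written $g\sim h$, which means $C^{-1}g\le h\le Cg$ for some constant $C$. For functions, Müller & Salomonsen [MS07] used bounded curvature and a second order deviation of the metrics. Hempel, Post & Weder [HPW14] needed only a zeroth order deviation $\delta_{g,h}$, weighted by the harmonic radii. Güneysu & Thalmaier [GT20] replaced that weight by heat kernel and local Ricci bounds, and Güneysu & Marot [GüM24] treated Kato conditions on the Ricci curvatures. Each of these results controls the geometry of both metrics.

For forms, derivatives of the deviation have so far been required. Bei, Güneysu & Müller [BGM17] treated conformal changes under a first order condition, which they did not expect to be removable. Boldt & Güneysu [BG20] used a first order condition for Dirac operators. Our starting point is the theorem of Baumgarth [Bau21, Theorem 4.3] on general quasi-isometric metrics. It assumes that $\nabla^h-\nabla^g$ is bounded, that both Weitzenböck curvatures are in the Kato class, and that

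$$\int\max\left\{\delta_{g,h},\ |\nabla^h-\nabla^g|_g^2+\Xi_g,\ \Psi_\nu\right\}\Phi_\nu\,\mathrm{dvol}_\nu<\infty\qquad\text{for both }\nu\in\{g,h\}.\tag{1.1}$$

Here $\Phi_\nu$ bounds the scalar heat kernel, $\Psi_\nu$ is built from local curvature bounds, and $\Xi_g$ also involves the derivative of the curvature.

*How much of these hypotheses is needed for scattering on forms?*

We show that the term $\delta_{g,h}$, suitably weighted, is enough.

**Main result** (Theorem 4.1)**.** *Let $g,h$ be complete metrics on $M$ and $0\le k\le m$. For $\nu\in\{g,h\}$ consider the condition*

$$\int\big(\delta_{g,h}(x)+\delta_{g,h}(x)^2\big)E_\nu(x,\Lambda)\,\mathrm{vol}_\nu(\mathrm dx)<\infty\quad\text{for all compact intervals }\Lambda\subset(0,\infty),\tag{C$_\nu$}$$

*where*

- *$\delta_{g,h}$ is the zeroth order deviation (2.4),*
- *$E_\nu(\cdot,\Lambda)$ is the density of states (2.2), which is at most a constant times the diagonal of the heat kernel of $\nu$ in degrees $k-1,k,k+1$.*

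*Assume that $(\mathrm C_g)$ and $(\mathrm C_h)$ hold, or that $g\sim h$ and one of them holds. Then, with the unitary identification $U$ of (2.7), the wave operators exist and are complete. In particular $\sigma_{\rm ac}(\Delta_g^{(k)})=\sigma_{\rm ac}(\Delta_h^{(k)})$.*

For example, the conclusion of [Bau21, Theorem 4.3] holds as soon as $g\sim h$, the negative part of the Weitzenböck curvature of $g$ is in the Kato class, and

$$\int\delta_{g,h}\,\Phi_g\,\mathrm{dvol}_g<\infty.\tag{1.2}$$

On Euclidean or hyperbolic space, every $h\sim g$ with $|h-g|_g\in L^1$ is admissible in every degree. To our knowledge, both the one-sided statement and the statement without quasi-isometry are new on general manifolds even for $k=0$. Theorem 4.2 also admits oscillating deviations which are only square-integrable.

The earlier proofs use the Belopol'skii–Birman theorem, which asks for an identification matching the two form domains. Since the codifferential depends on derivatives of the metric, this leads to first order conditions. We use three identifications instead: one intertwines the differentials, one intertwines the codifferentials, and one is unitary. On compact energy intervals they agree modulo the trace class. Pearson's theorem then applies, and a direct estimate shows that no mass escapes to zero or infinite energy. For $g\sim h$, a fixed point argument in the Hilbert–Schmidt class carries the hypothesis from one metric to the other.

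Treating exact and coexact forms separately in order to avoid derivatives of the metric goes back to Dodziuk's work on eigenvalues [Dod82]. See [GoM07; CL18] for stability of the essential spectrum and the spectrum on open manifolds. Writing a change of coefficients as a multiplicative perturbation of a first order system is classical in Euclidean wave scattering [Bir71; Dei78; RS79]. There Yafaev [Yaf04] treated elliptic systems in rough media whose difference is $O(|x|^{-m-\varepsilon})$.

Section 2 fixes notation, and Section 3 contains the Hilbert–Schmidt estimates. The main results are stated in Section 4 and proved in Section 5. Section 6 gives applications and counterexamples. The Appendix records the abstract scattering theory that we use.

## 2 Setting & Notation

Fix $k\in\{0,\dots,m\}$. For a smooth complete metric $\nu$, let $\mathscr H_\nu=\bigoplus_j\mathscr H^j_\nu$ be the Hilbert space of complex square-integrable forms, with $\mathscr H_\nu^j=0$ for $j\notin\{0,\dots,m\}$. We write $\mathscr J^p$ for the Schatten classes and $\|\cdot\|_p$ for their norms. Throughout, $\Lambda=[a,b]$ is a compact subinterval of $(0,\infty)$.

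By completeness, the exterior derivative $\mathbf d$ and the codifferential $\mathbf d^*_\nu$ have equal minimal and maximal closed extensions, and these are adjoint to each other. Thus

$$\operatorname{dom}\mathbf d=\{\alpha\in\mathscr H_\nu:\mathbf d\alpha\in\mathscr H_\nu\},\qquad\operatorname{dom}\mathbf d_\nu^*=\{\alpha\in\mathscr H_\nu:\mathbf d_\nu^*\alpha\in\mathscr H_\nu\}.\tag{2.1}$$

The Hodge Laplacian is $\Delta_\nu=(\mathbf d+\mathbf d^*_\nu)^2=\nabla^*\nabla+\mathscr R_\nu$. The opposite sign convention, used in [Bau21], only interchanges $W_+$ and $W_-$.

On $\mathscr H^j_\nu\oplus\mathscr H^{j+1}_\nu$ consider the self-adjoint operator and the projection

$$\mathsf D_\nu^{(j)}:=\begin{pmatrix}0&\mathbf d^*_\nu\\ \mathbf d&0\end{pmatrix},\qquad P^{(j)}_\nu(\Lambda):=1_\Lambda\big((\mathsf D_\nu^{(j)})^2\big)=1_\Lambda(\mathbf d_\nu^*\mathbf d)\oplus1_\Lambda(\mathbf d\mathbf d_\nu^*).$$

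We extend the projection by zero to $\mathscr H_\nu$. As $0\notin\Lambda$, its range is the sum of a space of coexact $j$-forms and a space of exact $(j+1)$-forms. The operator $\mathbf d$ maps the first space onto the second and annihilates the second, while $\mathbf d_\nu^*$ does the reverse. Exact and coexact forms are orthogonal, so

$$\Pi_\nu(\Lambda):=P_\nu^{(k-1)}(\Lambda)+P_\nu^{(k)}(\Lambda)$$

is an orthogonal projection. It preserves degrees and commutes with $\Delta_\nu$. Its range $\mathscr V_\nu(\Lambda)$ is spanned by $\operatorname{ran}1_\Lambda(\Delta^{(k)}_\nu)$ and the images of this space under $\mathbf d$ and $\mathbf d_\nu^*$. The elements of $\mathscr V_\nu(\Lambda)$ are smooth, and $\mathbf d,\mathbf d_\nu^*$ restrict to mutually adjoint bounded operators on it.

With an orthonormal basis $(\alpha_i)$ of $\mathscr V_\nu(\Lambda)$, define the **density of states**

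$$E_\nu(x,\Lambda):=\sum_i|\alpha_i(x)|_\nu^2.\tag{2.2}$$

For every Borel function $f$,

$$\|f\,\Pi_\nu(\Lambda)\|_2^2=\int|f|^2E_\nu(\cdot,\Lambda)\,\mathrm{dvol}_\nu.\tag{2.3}$$

If the integral is finite, then $f\Pi_\nu(\Lambda)$ is everywhere defined, because multiplication by $f$ is closed. By Bessel's inequality, a bound $|\alpha(x)|^2\le c\|\alpha\|^2$ on $\mathscr V_\nu(\Lambda)$ implies $E_\nu(x,\Lambda)\le2^mc$.

Now let $g,h$ be complete. Define $A$ by $h(u,v)=g(Au,v)$, and let $\lambda_1,\dots,\lambda_m$ be its eigenvalues. As in [HPW14], put

$$\delta=\delta_{g,h}:=2\sinh\Big(\frac m4\max_i|\log\lambda_i|\Big).\tag{2.4}$$

Then $\delta_{g,h}=\delta_{h,g}$, and $\delta$ is bounded if and only if $g\sim h$. Let $\rho=(\det A)^{1/2}$, let $\mathscr A$ be the endomorphism of $\bigwedge T^*M$ induced by $A^{-1}$, and set $B:=\rho\mathscr A$. Then

$$(\alpha,\beta)_h\,\mathrm{dvol}_h=(\alpha,B\beta)_g\,\mathrm{dvol}_g.$$

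A $g$-orthonormal eigenbasis of $A(x)$ induces a basis of $\bigwedge T_x^*M$, indexed by the subsets $\sigma\subset\{1,\dots,m\}$, which is orthogonal for both metrics. In this basis $B$ is diagonal, with entries $\prod_{i\notin\sigma}\lambda_i^{1/2}\prod_{i\in\sigma}\lambda_i^{-1/2}$. Hence $|B^{1/2}-B^{-1/2}|\le\delta$, as in [HPW14, Lemma 3.3]. Since $|t-1|\le|t-t^{-1}|$ for $t>0$, we get

$$|B^{\pm1/2}-1|\le\delta,\qquad|\rho^{1/2}-1|\le\delta.\tag{2.5}$$

Testing against compactly supported forms gives

$$\mathbf d_h^*=B^{-1}\mathbf d_g^*B.\tag{2.6}$$

We use the following pointwise maps from forms on $(M,g)$ to forms on $(M,h)$:

$$U\alpha:=B^{-1/2}\alpha,\qquad J\alpha:=\alpha,\qquad K\alpha:=B^{-1}\alpha,\qquad I\alpha:=\mathscr A^{-1/2}\alpha.\tag{2.7}$$

The operator $U:\mathscr H_g\to\mathscr H_h$ is always unitary, and

$$J=UB^{1/2},\qquad K=UB^{-1/2},\qquad I=U\rho^{1/2}.$$

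These three are bounded if $g\sim h$. The identification in [BGM17; GT20] is $J$, and the one in [Bau21] is $I$.

## 3 Densities of States & Hilbert–Schmidt Estimates

In the first two propositions we fix one complete metric $\nu$ and mostly drop it from the notation. Let $p^{(j)}_s$ be the kernel of $\mathrm e^{-s\Delta^{(j)}/2}$, and put $\Phi(x,s):=\sup_yp_s^{(0)}(x,y)$. Let $v(x)\ge0$ be the negative part of the lowest eigenvalue of $\bigoplus_{|j-k|\le1}\mathscr R^{(j)}(x)$. The function $v$ is in the Kato class if

$$\lim_{t\searrow0}\sup_x\int_0^t\!\!\int p^{(0)}_s(x,y)v(y)\,\mathrm{vol}(\mathrm dy)\,\mathrm ds=0.$$

**Proposition 3.1.** *Let $s>0$ and $x\in M$.*

*(i) We have $E(x,\Lambda)\le\mathrm e^{sb/2}\sum_{|j-k|\le1}\operatorname{tr}p_s^{(j)}(x,x)$.*

*(ii) If $v$ is in the Kato class, then $E(x,\Lambda)\le C\,\Phi(x,s)$ with $C$ independent of $x$.*

*(iii) If $0<r\le1$, and $\mathrm{Ric}\ge-r^{-2}$ and $v\le r^{-2}$ on the ball $\mathsf B(x,r)$, then $E(x,\Lambda)\le C(m,b)/\mathrm{vol}\,\mathsf B(x,r)$.*

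**Proof.** (i) On forms of degrees $k-1,k,k+1$ we have $\Pi(\Lambda)\le\mathrm e^{sb/2}\mathrm e^{-s\Delta/2}$. Both operators have smooth kernels, so the inequality passes to their diagonals.

(ii) Let $X$ be Brownian motion started at $x$, with lifetime $\zeta$. For $\beta\in\mathscr V(\Lambda)$, semigroup domination [DT01; Gün17] and the Cauchy–Schwarz inequality give

$$|\mathrm e^{-s\Delta/2}\beta(x)|^2\le\Big(\mathbb E\big[1_{\{s<\zeta\}}\mathrm e^{\frac12\int_0^sv(X_t)\mathrm dt}|\beta(X_s)|\big]\Big)^2\le\mathbb E\big[1_{\{s<\zeta\}}\mathrm e^{\int_0^sv(X_t)\mathrm dt}\big]\,\Phi(x,s)\|\beta\|^2.$$

The last expectation is bounded in $x$ by Khas'minskii's lemma [Gün17, Lemma VI.8]. Take $\beta=\mathrm e^{s\Delta/2}\alpha$ with $\alpha\in\mathscr V(\Lambda)$.

(iii) We use the parabolic mean value inequality [LT91, §1; Sal92, §5]. If $\mathrm{Ric}\ge-r^{-2}$ on $\mathsf B(x,r)$, then every smooth $u\ge0$ with $(\partial_t+\Delta^{(0)})u\le0$ on $[0,r^2]\times\mathsf B(x,r)$ satisfies

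$$u(r^2,x)\le\frac{C(m)}{r^2\,\mathrm{vol}\,\mathsf B(x,r)}\int_0^{r^2}\!\!\int_{\mathsf B(x,r)}u\,\mathrm{dvol}\,\mathrm dt.$$

For $\alpha\in\mathscr V(\Lambda)$ put $\beta_t=\mathrm e^{(r^2-t)\Delta}\alpha$. The Weitzenböck formula gives $(\partial_t+\Delta^{(0)})|\beta_t|^2\le2v|\beta_t|^2$, so the inequality applies to $u=\mathrm e^{-2t/r^2}|\beta_t|^2$. Since $\|\beta_t\|\le\mathrm e^b\|\alpha\|$, we obtain $|\alpha(x)|^2\le C(m,b)\|\alpha\|^2/\mathrm{vol}\,\mathsf B(x,r)$. ∎

An averaged bound holds without any information on curvature. Let $\mathbb B_t\subset\mathbb R^m$ be the ball of radius $t$ about $0$. Call $\Omega\subset M$ an **$L$-cell** if $\Omega=\varphi(\mathbb B_1)$ for a smooth embedding $\varphi:\mathbb B_2\to M$ with

$$L^{-1}r^2g_{\rm eucl}\le\varphi^*\nu\le Lr^2g_{\rm eucl}\qquad\text{for some }r\in(0,1].$$

**Proposition 3.2.** *Every $L$-cell satisfies $\int_\Omega E(\cdot,\Lambda)\,\mathrm{dvol}\le C(m,L,b)$.*

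**Proof.** We iterate through the Schatten classes, as in [Yaf04]. It suffices to bound $\|1_\Omega F\|_2$ for $F=1_{[0,b]}(\Delta)$. Replacing $\nu$ by $r^{-2}\nu$ replaces $b$ by $r^2b\le b$, so we may assume $r=1$.

Extend $\varphi^*\nu$ from $\mathbb B_{3/2}$ to a metric with the same bounds on the torus $\mathbb R^m/5\mathbb Z^m$. Let $D$ and $\tilde D$ denote $\mathbf d+\mathbf d^*$ on $M$ and on the torus. By [Dod82, Proposition 3.3], the eigenvalues of $\tilde D^2$ agree with those of the flat torus up to a factor depending only on $m$ and $L$. Hence $\|(\tilde D+i)^{-1}\|_{2m}\le C(m,L)$.

Fix cutoffs $\chi_0,\dots,\chi_m\in C_c^\infty(\mathbb B_{3/2})$ with values in $[0,1]$, such that $\chi_{l-1}=1$ on $\operatorname{supp}\chi_l$ and $\chi_m=1$ on $\mathbb B_1$. Identifying forms supported in the chart with forms on the torus, we have

$$\chi_lF=(\tilde D+i)^{-1}\Big(\chi_l\,(\chi_{l-1}F)\,(D+i)F+[D,\chi_l]\,(\chi_{l-1}F)\Big).$$

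Hölder's inequality yields $\|\chi_lF\|_{2m/l}\le C(m,L,b)\|\chi_{l-1}F\|_{2m/(l-1)}$. Starting from the operator norm bound $\|\chi_0F\|\le1$, we reach $\|\chi_mF\|_2$ after $m$ steps. ∎

We turn to the transfer of Hilbert–Schmidt bounds between two metrics. The argument uses the separation of spectra in an equation of Sylvester type, in the spirit of [DK70].

**Lemma 3.3.** *Let $\mathsf D$ and $N$ be self-adjoint operators in a Hilbert space $\mathscr G$, with $\kappa^{-1}\le N\le\kappa$ for some $\kappa\ge1$. Let $S$ be an operator on a Hilbert space $\mathscr W$ with $\|S\|\le b^{1/2}$ and $\|S^{-1}\|\le a^{-1/2}$. Let $Z:\mathscr W\to\mathscr G$ be bounded, with range in $\operatorname{dom}\mathsf D$, and assume*

$$\mathsf DZ=NZS.\tag{3.1}$$

*Put $\tilde\Lambda:=[a/(100\kappa^6),\,100\kappa^6b]$ and $P:=1_{\tilde\Lambda}(\mathsf D^2)$. If $(N-1)P\in\mathscr J^2$, then $(1-P)Z\in\mathscr J^2$.*

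**Proof.** Let $Q_0$ and $Q_1$ be the spectral projections of $\mathsf D^2$ below and above $\tilde\Lambda$. With $X_i:=Q_iZ$ we have $Z=X_0+X_1+PZ$. Define

$$G_0:=(Q_0NQ_0)^{-1}Q_0,\qquad G_1:=\mathsf D^{-1}Q_1,$$

the inverses being taken on $\operatorname{ran}Q_0$ and $\operatorname{ran}Q_1$. Then $G_iP=0$, $G_0NX_0=X_0$, and

$$\|G_0\|\le\kappa,\qquad\|\mathsf DQ_0\|\le\frac{a^{1/2}}{10\kappa^3},\qquad\|G_1\|\le\frac{b^{-1/2}}{10\kappa^3}.$$

Multiply (3.1) by $G_0$ on the left and $S^{-1}$ on the right, and separately by $G_1$ on the left. This gives

$$\begin{aligned}X_0&=G_0(\mathsf DQ_0)X_0S^{-1}-G_0NX_1-G_0(N-1)PZ,\\X_1&=G_1N(X_0+X_1)S+G_1(N-1)PZS.\end{aligned}$$

Write this as $X=\mathscr TX+Y$ for the pair $X=(X_0,X_1)$. Here $Y$ consists of the last terms of the two equations, so it is a pair of Hilbert–Schmidt operators.

Let $\varepsilon=1/(10\kappa^2)$. For an arbitrary pair $X'$, in the operator norm as well as in the Hilbert–Schmidt norm,

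$$\|(\mathscr TX')_0\|\le\varepsilon\|X'_0\|+\kappa^2\|X'_1\|,\qquad\|(\mathscr TX')_1\|\le\varepsilon\big(\|X'_0\|+\|X'_1\|\big).$$

In both cases $\mathscr T$ therefore has norm at most $1/2$ with respect to $\|X'_0\|+4\kappa^2\|X'_1\|$. The first case shows that $X=\sum_{n\ge0}\mathscr T^nY$. The second shows that this series converges in $\mathscr J^2\times\mathscr J^2$. Hence $(1-P)Z=X_0+X_1\in\mathscr J^2$. ∎

If $g\sim h$, we fix $\kappa$ with $\kappa^{-1}\le B\le\kappa$ and define $\tilde\Lambda$ as in the lemma.

**Proposition 3.4.** *Let $g\sim h$ and $\delta\,\Pi_g(\tilde\Lambda)\in\mathscr J^2$.*

*(i) If $f$ is a bounded Borel function with $f\Pi_g(\tilde\Lambda)\in\mathscr J^2$, then $f\Pi_h(\Lambda)\in\mathscr J^2$.*

*(ii) We have $(1-\Pi_g(\tilde\Lambda))U^*\Pi_h(\Lambda)\in\mathscr J^2$.*

**Proof.** Fix $j\in\{k-1,k\}$ and put

$$\mathscr G=\mathscr H_g^j\oplus\mathscr H_g^{j+1},\qquad\mathsf D=\mathsf D_g^{(j)},\qquad N=B\oplus B^{-1},$$

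$$\mathscr W=\operatorname{ran}P_h^{(j)}(\Lambda),\qquad S=\mathsf D_h^{(j)}|_{\mathscr W},\qquad Z(\beta,\gamma)=(\beta,B\gamma).$$

By (2.1) and (2.6), $Z$ maps into $\operatorname{dom}\mathsf D$, and

$$\mathsf DZ(\beta,\gamma)=(\mathbf d_g^*B\gamma,\mathbf d\beta)=(B\mathbf d_h^*\gamma,\mathbf d\beta)=NZS(\beta,\gamma).$$

Here $P=P_g^{(j)}(\tilde\Lambda)\le\Pi_g(\tilde\Lambda)$, and $|N-1|\le C\delta$ by (2.5). Thus Lemma 3.3 gives $(1-P)Z\in\mathscr J^2$.

For $f$ as in (i), we get $fZ=fPZ+f(1-P)Z\in\mathscr J^2$. Since $1\oplus B$ commutes with $f$ and has a bounded inverse, $fP_h^{(j)}(\Lambda)\in\mathscr J^2$. Summing over $j$ proves (i).

The pointwise difference of $U^*=B^{1/2}$ and $1\oplus B$ is at most $C\delta$. So (i) with $f=\delta$ shows that $U^*|_{\mathscr W}-Z\in\mathscr J^2$. Hence $(1-P)U^*P_h^{(j)}(\Lambda)\in\mathscr J^2$. Multiplying by $1-\Pi_g(\tilde\Lambda)$ and summing over $j$ proves (ii). ∎

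## 4 Main results

We say that **$g$ and $h$ scatter in degree $k$** if $W_\pm(\Delta_h^{(k)},\Delta_g^{(k)},U)$ exist and are partial isometries with initial space $\operatorname{ran}\mathsf P_{\rm ac}(\Delta_g^{(k)})$ and final space $\operatorname{ran}\mathsf P_{\rm ac}(\Delta_h^{(k)})$. The wave operators are then complete. The absolutely continuous parts are unitarily equivalent, so $\sigma_{\rm ac}(\Delta_g^{(k)})=\sigma_{\rm ac}(\Delta_h^{(k)})$. Statements for the total Laplacian follow by taking direct sums.

**Theorem 4.1.** *Let $g,h$ be complete metrics on $M$.*

*(a) If $(\mathrm C_g)$ and $(\mathrm C_h)$ hold, then $g$ and $h$ scatter in degree $k$.*

*(b) If $g\sim h$ and*

$$\int\delta_{g,h}(x)E_g(x,\Lambda)\,\mathrm{vol}_g(\mathrm dx)<\infty\qquad\text{for all }\Lambda,\tag{4.1}$$

*then $(\mathrm C_g)$ and $(\mathrm C_h)$ both hold, so $g$ and $h$ scatter in degree $k$. The wave operators do not change when $U$ is replaced by $I$ or $J$.*

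Condition (4.1) can be weakened so as to exploit cancellation.

**Theorem 4.2.** *Let $g\sim h$ be complete, and assume that for all $\Lambda$*

$$\int\delta_{g,h}(x)^2E_g(x,\Lambda)\,\mathrm{vol}_g(\mathrm dx)<\infty\qquad\text{and}\qquad\Pi_g(\Lambda)(\log B)\Pi_g(\Lambda)\in\mathscr J^1.$$

*Then $g$ and $h$ scatter in degree $k$, and $U$ may again be replaced by $I$ or $J$.*

Propositions 3.1 and 3.2 immediately give explicit forms of the hypothesis of Theorem 4.1.

**Corollary 4.3.** *Put $w=\delta_{g,h}+\delta_{g,h}^2$. Each of the following implies $(\mathrm C_\nu)$.*

*(i) For some $s>0$, $\int w(x)\sum_{|j-k|\le1}\operatorname{tr}p_s^{\nu,(j)}(x,x)\,\mathrm{vol}_\nu(\mathrm dx)<\infty$.*

*(ii) The function $v_\nu$ is in the Kato class of $\nu$, and $\int w\,\Phi_\nu(\cdot,s)\,\mathrm{dvol}_\nu<\infty$ for some $s>0$.*

*(iii) There is a Borel function $r:M\to(0,1]$ such that $\mathrm{Ric}_\nu\ge-r(x)^{-2}$ and $v_\nu\le r(x)^{-2}$ on $\mathsf B_\nu(x,r(x))$ for all $x$, and*

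$$\int\frac{w(x)}{\mathrm{vol}_\nu\,\mathsf B_\nu(x,r(x))}\,\mathrm{vol}_\nu(\mathrm dx)<\infty.$$

*(iv) For some $L$, the manifold $(M,\nu)$ is covered by $L$-cells $\Omega_1,\Omega_2,\dots$ with $\sum_i\sup_{\Omega_i}w<\infty$.*

*So $g$ and $h$ scatter in degree $k$ if each of them satisfies one of (i)–(iv). If $g\sim h$, it suffices that $g$ does, with $w=\delta_{g,h}$.*

**Remark 4.4.** (i) Part (ii) is the criterion (1.2), so it contains [Bau21, Theorem 4.3]. Removing the other terms of (1.1) matters for the following reason. In the cited version, $\Psi_\nu$ is bounded below by a positive constant, so (1.1) forces $\int\Phi_\nu\,\mathrm{dvol}_\nu<\infty$. By Proposition 3.1(ii) and (2.3), every $\mathscr V_\nu(\Lambda)$ is then finite-dimensional, and the absolutely continuous spectrum is empty.

(ii) For $k=0$, the semigroup and gradient bounds proved in [GT20] and [GüM24] show that $E_g(\cdot,\Lambda)$ is at most a constant times the weights used there. Hence [GT20, Theorem A] and [GüM24, Theorem 1] hold with their curvature and integrability hypotheses imposed on one metric only.

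(iii) If $r(x)$ in Corollary 4.3(iii) is also a lower bound for the harmonic radius of $g$, then $\mathrm{vol}_g\,\mathsf B_g(x,r(x))\ge c\,r(x)^m$. The resulting weight is $r^{-m}$, compared with $r^{-m-2}$ in [HPW14; BGM17].

## 5 Proof of the main results

Both theorems are deduced from the following statement, which does not assume quasi-isometry.

**Proposition 5.1.** *Let $g,h$ be complete, and assume that for all $\Lambda$*

*(A) $\delta\,\Pi_\nu(\Lambda)\in\mathscr J^2$ for both $\nu\in\{g,h\}$,*

*(B) $\Pi_h(\Lambda)U(B^{\pm1/2}-1)\Pi_g(\Lambda)\in\mathscr J^1$ for both signs.*

*Then $g$ and $h$ scatter in degree $k$. If $g\sim h$, the identifications $U,I,J$ give the same wave operators.*

**Proof.** **1° Intertwining.** By (2.5) and (A),

$$(J-U)\Pi_g(\Lambda),\quad(K-U)\Pi_g(\Lambda),\quad(I-U)\Pi_g(\Lambda)\quad\text{belong to }\mathscr J^2.\tag{5.1}$$

In particular, $J$ and $K$ map $\mathscr V_g(\Lambda)$ boundedly into $\mathscr H_h$. Let $\alpha\in\mathscr V_g(\Lambda)$. Since $\mathbf d\alpha$ and $\mathbf d_g^*\alpha$ also lie in $\mathscr V_g(\Lambda)$, (2.1) and (2.6) show that $J\alpha\in\operatorname{dom}\mathbf d$ and $K\alpha\in\operatorname{dom}\mathbf d_h^*$ in $\mathscr H_h$, with

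$$\mathbf dJ\alpha=J\mathbf d\alpha,\qquad\mathbf d_h^*K\alpha=K\mathbf d_g^*\alpha.\tag{5.2}$$

**2° The trace class condition.** Consider the bounded operators from $\mathscr V_g(\Lambda)$ to $\mathscr V_h(\Lambda)$ given by

$$T:=\Pi_h(\Lambda)U,\qquad T_J:=\Pi_h(\Lambda)J,\qquad T_K:=\Pi_h(\Lambda)K.$$

For $\alpha\in\mathscr V_g(\Lambda)$ and $\beta\in\mathscr V_h(\Lambda)$, (5.2) gives

$$\langle\beta,\mathbf dT_J\alpha\rangle_h=\langle\mathbf d_h^*\beta,J\alpha\rangle_h=\langle\beta,J\mathbf d\alpha\rangle_h=\langle\beta,T_J\mathbf d\alpha\rangle_h.$$

Thus $\mathbf dT_J=T_J\mathbf d$, and in the same way $\mathbf d_h^*T_K=T_K\mathbf d_g^*$. By (B), both $T-T_J$ and $T-T_K$ are trace class.

Let $D_\nu$ be the bounded operator $\mathbf d+\mathbf d^*_\nu$ on $\mathscr V_\nu(\Lambda)$. It follows that $D_hT-TD_g\in\mathscr J^1$, and so

$$\Delta_hT-T\Delta_g=D_h(D_hT-TD_g)+(D_hT-TD_g)D_g\in\mathscr J^1.$$

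Let $\mathscr V^{\rm ac}(\Lambda):=\operatorname{ran}1_\Lambda(\Delta_g^{(k)})\mathsf P_{\rm ac}(\Delta_g^{(k)})\subset\mathscr V_g(\Lambda)$, and write $\alpha_t:=\mathrm e^{-it\Delta_g}\alpha$. By Theorem A.1,

$$\lim_{t\to\pm\infty}\mathrm e^{it\Delta_h}\Pi_h(\Lambda)U\alpha_t\quad\text{exists for all }\Lambda\text{ and all }\alpha\in\mathscr V^{\rm ac}(\Lambda).\tag{5.3}$$

**3° No escape to zero or infinite energy.** Let $\alpha\in\mathscr V^{\rm ac}(\Lambda)$ and $\Lambda\subset\Lambda'=[a',b']\subset(0,\infty)$. We claim that

$$\limsup_{|t|\to\infty}\|(1-\Pi_h(\Lambda'))U\alpha_t\|_h\le2\Big(\sqrt{a'/a}+\sqrt{b/b'}\Big)\|\alpha\|_g.\tag{5.4}$$

The exact and coexact parts of $\alpha$ again lie in $\mathscr V^{\rm ac}(\Lambda)$. It therefore suffices to prove the bound, without the factor $2$, for each part.

Let $\alpha$ be coexact, and put $\omega_t:=\mathbf d\Delta_g^{-1}\alpha_t\in\mathscr V_g(\Lambda)$. Then

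$$\mathbf d_g^*\omega_t=\alpha_t,\qquad\|\omega_t\|_g\le a^{-1/2}\|\alpha\|_g,\qquad\|\mathbf d\alpha_t\|_g\le b^{1/2}\|\alpha\|_g.$$

By absolute continuity, $\alpha_t\to0$ weakly in $\mathscr V_g(\Lambda)$. The same holds for $\mathbf d\alpha_t$ and $\omega_t$, which are images of $\alpha_t$ under fixed bounded operators. By (5.1), the maps $J,K,U$ agree on these three families up to errors tending to zero in norm.

Let $F$ be the spectral measure of $\mathbf d_h^*\mathbf d$ on $\mathscr H^k_h$. By the spectral theorem and (5.2),

$$\|F((b',\infty))J\alpha_t\|_h\le b'^{-1/2}\|J\mathbf d\alpha_t\|_h\le\sqrt{b/b'}\,\|\alpha\|_g+o(1).$$

Since $\|\mathbf dF([0,a'))\|\le a'^{1/2}$, taking adjoints and using (5.2) gives

$$\|F([0,a'))K\alpha_t\|_h=\|F([0,a'))\mathbf d_h^*K\omega_t\|_h\le a'^{1/2}\|K\omega_t\|_h\le\sqrt{a'/a}\,\|\alpha\|_g+o(1).$$

On the left-hand sides we may replace $J$ and $K$ by $U$. As $F(\Lambda')\le\Pi_h(\Lambda')$, the claim follows for coexact $\alpha$. For exact $\alpha$, interchange $\mathbf d$ with $\mathbf d^*$ and $J$ with $K$ throughout.

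**4° Conclusion.** For $\alpha\in\mathscr V^{\rm ac}(\Lambda)$ and $\Lambda'\supset\Lambda$ write

$$\mathrm e^{it\Delta_h}U\alpha_t=\mathrm e^{it\Delta_h}\Pi_h(\Lambda')U\alpha_t+\mathrm e^{it\Delta_h}(1-\Pi_h(\Lambda'))U\alpha_t.$$

The first term converges by (5.3) for $\Lambda'$. By (5.4), the upper limit of the norm of the second is arbitrarily small for large $\Lambda'$. So the left-hand side is Cauchy as $t\to\pm\infty$. The union of the spaces $\mathscr V^{\rm ac}(\Lambda)$ is dense in $\operatorname{ran}\mathsf P_{\rm ac}(\Delta_g^{(k)})$, and hence $W_\pm(\Delta_h^{(k)},\Delta_g^{(k)},U)$ exist.

Interchanging $g$ and $h$ replaces $B$ by $B^{-1}$ and $U$ by $U^*$. This preserves (A) and replaces the operators in (B) by their adjoints. Thus $W_\pm(\Delta_g^{(k)},\Delta_h^{(k)},U^*)$ exist as well, and Theorem A.2 shows that $g$ and $h$ scatter in degree $k$.

Finally, $(I-U)\alpha_t\to0$ and $(J-U)\alpha_t\to0$ by (5.1). If $g\sim h$, then $I$ and $J$ are bounded, and the last assertion follows by density. ∎

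**Proof of Theorem 4.1.** (a) By (2.3), the hypothesis says that $\delta\Pi_\nu(\Lambda)$ and $\delta^{1/2}\Pi_\nu(\Lambda)$ are Hilbert–Schmidt for both $\nu$. This gives (A). By (2.5) we can write $B^{\pm1/2}-1=\delta\,\Theta_\pm$ with $|\Theta_\pm|\le1$. The operators in (B) are then

$$\big(\delta^{1/2}\Pi_h(\Lambda)\big)^*\,U\Theta_\pm\,\big(\delta^{1/2}\Pi_g(\Lambda)\big),$$

which are trace class.

(b) Now $\delta$ is bounded, so (4.1) is equivalent to $(\mathrm C_g)$. Proposition 3.4(i) with $f=\delta^{1/2}$ gives $(\mathrm C_h)$. The remaining assertions follow from (a) and Proposition 5.1. ∎

**Proof of Theorem 4.2.** Condition (A) holds for $g$ by assumption, and for $h$ by Proposition 3.4(i) with $f=\delta$. Since $\kappa^{-1}\le B\le\kappa$, Taylor's formula and (2.5) give

$$|\log B|\le C\delta,\qquad B^{\pm1/2}-1=\pm\tfrac12\log B+\delta^2\Theta_\pm$$

with bounded $\Theta_\pm$. By (A), the term $\delta^2\Theta_\pm$ contributes a trace class operator to (B). For the other term, put $\tilde\Pi=\Pi_g(\tilde\Lambda)$. Then

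$$\begin{aligned}\Pi_h(\Lambda)U(\log B)\Pi_g(\Lambda)={}&\Pi_h(\Lambda)U\big[\tilde\Pi(\log B)\tilde\Pi\big]\Pi_g(\Lambda)\\&+\big[(1-\tilde\Pi)U^*\Pi_h(\Lambda)\big]^*\big[(\log B)\Pi_g(\Lambda)\big].\end{aligned}$$

The first summand is trace class by assumption. The second is a product of two Hilbert–Schmidt operators, by Proposition 3.4(ii) and (A). So (B) holds, and Proposition 5.1 applies. ∎

**Remark 5.2.** In Theorems 4.1(b) and 4.2, the metric $h$ may be merely measurable, if $\mathbf d^*_h$ is defined as the adjoint of $\mathbf d$ in $\mathscr H_h$. Indeed, for $g\sim h$ the closed operator $\mathbf d$ is the same in both spaces. Then (2.6) and (5.2) hold as operator identities, and the proofs use the smoothness of $h$ nowhere else.

## 6 Applications and examples

### 6.1 Global curvature bounds

**Corollary 6.1.** *Let $g$ be complete, with $\mathrm{Ric}_g$ and $\mathscr R_g^{(j)}$ bounded below for $|j-k|\le1$. If $h\sim g$ and*

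$$\int\frac{\delta_{g,h}(x)}{\mathrm{vol}_g\,\mathsf B_g(x,1)}\,\mathrm{vol}_g(\mathrm dx)<\infty,$$

*then $g$ and $h$ scatter in degree $k$.*

**Proof.** Apply Corollary 4.3(iii) with a small constant $r$. The Bishop–Gromov inequality gives $\mathrm{vol}_g\,\mathsf B_g(x,1)\le C\,\mathrm{vol}_g\,\mathsf B_g(x,r)$. ∎

By [GM75], the curvature hypothesis holds in all degrees if the curvature operator of $g$ is bounded below.

### 6.2 Ricci flow

The next result removes from [Bau21, Corollary 6.1] all conditions on derivatives of the curvature, and the bound on the full curvature tensor at positive times.

**Corollary 6.2.** *Let $\lambda\in\mathbb R$ and $\partial_sg_s=\lambda\,\mathrm{Ric}_{g_s}$ for $0\le s\le s_0$, where $g_0$ is complete and $\mathscr R_{g_0}$ is bounded below. Assume that $\mu(x):=\int_0^{s_0}|\mathrm{Ric}_{g_s}(x)|_{g_s}\,\mathrm ds$ is bounded and that*

$$\int\frac{\mu(x)}{\mathrm{vol}_{g_0}\mathsf B_{g_0}(x,1)}\,\mathrm{vol}_{g_0}(\mathrm dx)<\infty.$$

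*Then $g_0$ and $g_s$ scatter in every degree, for all $0\le s\le s_0$.*

**Proof.** For $0\ne u\in T_xM$ we have $|\partial_s\log g_s(u,u)|\le|\lambda|\,|\mathrm{Ric}_{g_s}(x)|_{g_s}$. Hence $g_s\sim g_0$ and $\delta_{g_0,g_s}\le2\sinh(m|\lambda|\mu/4)\le C\mu$. Apply Corollary 6.1. ∎

### 6.3 Conformal perturbations

For $h=\mathrm e^{2\psi}g$ we have $\delta=2\sinh(m|\psi|/2)$, and $\log B=(m-2j)\psi$ on $j$-forms. So for bounded $\psi$, Corollaries 4.3 and 6.1 apply with $|\psi|$ in place of the deviation and with no condition on $\mathbf d\psi$. Theorem 4.2 also lets us write an oscillating part of $\psi$ as a divergence, as is done for Schrödinger potentials in [Com80].

**Corollary 6.3.** *Let $g$ have positive injectivity radius, and let its curvature tensor and all covariant derivatives of it be bounded. Let $\psi\in L^2\cap L^\infty$ be smooth and real. Assume that $\psi=\psi_0+\operatorname{div}X$ with $\psi_0\in L^1$ and a smooth real vector field $X$ with $|X|\in L^1$. Then $g$ and $\mathrm e^{2\psi}g$ scatter in every degree.*

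**Proof.** Uniform elliptic estimates give $|\alpha(x)|+|\nabla\alpha(x)|\le C\|\alpha\|$ on $\mathscr V_g(\Lambda)$. Hence $f\Pi_g(\Lambda)$ and $f\nabla\Pi_g(\Lambda)$ are Hilbert–Schmidt for every $f\in L^2$. In particular, the first hypothesis of Theorem 4.2 holds.

For $\alpha,\beta\in\mathscr V_g(\Lambda)$, the vector field $(\beta,\alpha)_gX$ and its divergence are integrable. The divergence therefore integrates to zero [Gaf54], which gives

$$\langle\beta,\psi\alpha\rangle=\langle\beta,\psi_0\alpha\rangle-\langle\nabla_X\beta,\alpha\rangle-\langle\beta,\nabla_X\alpha\rangle.$$

Taking $f=|\psi_0|^{1/2}$ and $f=|X|^{1/2}$ shows that each term on the right is the form of a product of two Hilbert–Schmidt operators. So $\Pi_g(\Lambda)\psi\Pi_g(\Lambda)\in\mathscr J^1$. As $\Pi_g(\Lambda)$ preserves degrees, the second hypothesis holds too. ∎

On a cylinder $\mathbb R\times\Sigma$ with $\Sigma$ closed, an example is $\psi(x)=(1+x^2)^{-\gamma/2}\cos(x^3)$ with $1/2<\gamma\le1$. For $|x|\ge1$ one takes $X=(1+x^2)^{-\gamma/2}(3x^2)^{-1}\sin(x^3)\,\partial_x$. Here $\psi$ is not integrable and $\mathbf d\psi$ is unbounded.

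### 6.4 Sharpness

In both examples $k=0$, $M=\mathbb R\times S^1$ and $g=\mathrm dx^2+\mathrm d\theta^2$. The density $E_g(\cdot,\Lambda)$ is then bounded.

**Example 6.4.** *In (4.1), $\delta$ cannot be replaced by $\delta^p$ for any $p>1$.*

Let $y$ be a diffeomorphism of $\mathbb R$ with $y(x)=x$ for $x\le0$ and $y(x)=x+\log x$ for $x\ge2$. Put $h=y'(x)^2\mathrm dx^2+\mathrm d\theta^2$. Then $h\sim g$ and $\delta\in L^p$ for all $p>1$.

On functions independent of $\theta$, both Laplacians become the free Laplacian $H$ on $\mathbb R$, in the coordinates $x$ and $y$ respectively. Moreover $U^*f(x)=y'(x)^{1/2}f(y(x))$. As $t\to+\infty$, we have the standard asymptotics $\mathrm e^{-itH}f=(2it)^{-1/2}\mathrm e^{ix^2/4t}\hat f(x/2t)+o(1)$ in $L^2$. For $\hat f_1\in C_c^\infty(\mathbb R)$ and $0\ne\hat f_2\in C_c^\infty(0,\infty)$, the substitution $x=2t\xi$ gives

$$\langle\mathrm e^{-itH}f_1,U\mathrm e^{-itH}f_2\rangle=\int_0^\infty\mathrm e^{-i\xi\log(2t\xi)}\,\overline{\hat f_1(\xi)}\hat f_2(\xi)\,\mathrm d\xi+o(1).$$

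This tends to zero by the Riemann–Lebesgue lemma. Thus $\mathrm e^{itH}U\mathrm e^{-itH}f_2$ has constant nonzero norm and tends weakly to zero, so $W_+$ does not exist.

**Example 6.5.** *Without quasi-isometry, Theorem 4.1(a) fails if the condition is imposed on only one metric. It also fails if the term $\delta^2$ is omitted.*

For $n\ge2$ let $\mathsf I_n=[\sqrt n,\sqrt{n+1}]$, with midpoint $x_n$ and length $\ell_n\asymp n^{-1/2}$. Fix $0\le\phi\in C_c^\infty(-1,1)$ with $\phi\ne0$, and put

$$\eta(x)=1+\sum_{n\ge2}n^4\phi\big(n^6(|x|-x_n)\big),\qquad h=\eta^2\mathrm dx^2+\eta^{-2}\mathrm d\theta^2.$$

The metric $h$ is complete. The deviation $\delta=\eta-\eta^{-1}$ is integrable and polynomially bounded, so $\int\delta E_g\,\mathrm{dvol}_g<\infty$. We claim that $\sigma_{\rm ess}(\Delta_h^{(0)})\subset\{0\}$.

In the coordinate $y$ with $\mathrm dy=\eta^2\mathrm dx$, the norm and the Dirichlet form of $h$ are

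$$\|u\|^2=\int|u|^2\,\mathrm dx\,\mathrm d\theta,\qquad q(u)=\int\big(|\partial_yu|^2+|\partial_\theta u|^2\big)\,\mathrm dy\,\mathrm d\theta.$$

The interval $\mathsf I_n$ has $y$-length $R_n\asymp n^2$. On $\mathsf I_n\times S^1$ write $u=u^0+u^1+u^2$. Here $u^0+u^1$ is the mean of $u$ over $\theta$, the function $u^0$ is affine in $y$, and $u^1$ vanishes at both endpoints. The three parts are $q$-orthogonal. For large $n$, on $\mathsf I_n\times S^1$:

- $\|u^2\|^2\le C\ell_n\,q(u^2)$, by Wirtinger's inequality in $\theta$ and Sobolev's inequality in $y$.
- $\|u^1\|^2\le C(\ell_n^2+n^{-6}R_n)\,q(u^1)$, since $|u^1|^2$ is at most $q(u^1)$ times the $y$-distance to the endpoints. That distance is at most $\ell_n$ off the bump of $\eta$.
- $q(u^0)\le C(\ell_nR_n)^{-1}\|u^0\|^2$. Indeed, if $c,c'$ are the end values, then $q(u^0)=2\pi|c-c'|^2/R_n$. On the two outer quarters of $\mathsf I_n$, the function $u^0$ is within $|c-c'|\ell_n/R_n$ of $c$ and of $c'$.

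All three factors tend to zero. Suppose that $\lambda$ lies in the essential spectrum. Choose a normalised Weyl sequence $u_i\in C_c^\infty(M)$ whose supports leave every compact set; by symmetry they may be taken in $\{x>0\}$. Then $q(u_i)$ is bounded, so $\|u_i-u_i^0\|\to0$ and $q(u_i^0)\to0$. On the other hand $q(u_i^0)=\langle u_i^0,\Delta_hu_i\rangle\to\lambda$. Hence $\lambda=0$, which proves the claim.

Each $\mathscr V_h(\Lambda)$ is therefore spanned by finitely many eigenfunctions $u$ with isolated eigenvalues, together with their differentials. Since $|\mathbf dx|_h\le1$, the Combes–Thomas argument [CT73] gives $\mathrm e^{\varepsilon|x|}u\in L^2$ for some $\varepsilon>0$. Caccioppoli's inequality gives the same for $|\mathbf du|_h$. So $(\mathrm C_h)$ holds. Nevertheless $\sigma_{\rm ac}(\Delta_h^{(0)})=\emptyset$, whereas $\sigma_{\rm ac}(\Delta_g^{(0)})=[0,\infty)$.

## A Pearson's theorem

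Let $H_1,H_2$ be self-adjoint operators in Hilbert spaces $\mathscr H_1,\mathscr H_2$. We use the first result only for bounded $H_1,H_2$.

**Theorem A.1** ([Pea78]; see also [RS79, Theorem XI.7])**.** *If $T:\mathscr H_1\to\mathscr H_2$ is bounded and $H_2T-TH_1$ is trace class, then $W_\pm(H_2,H_1,T)$ exist.*

**Theorem A.2** ([RS79, Section XI.3], applied to $U^*H_2U$ and $H_1$)**.** *Let $U:\mathscr H_1\to\mathscr H_2$ be unitary. If $W_\pm(H_2,H_1,U)$ and $W_\pm(H_1,H_2,U^*)$ exist, then $W_\pm(H_2,H_1,U)$ are partial isometries with initial space $\operatorname{ran}\mathsf P_{\rm ac}(H_1)$ and final space $\operatorname{ran}\mathsf P_{\rm ac}(H_2)$. They intertwine the absolutely continuous parts of $H_1$ and $H_2$.*
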